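\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,shuffle,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TA}{T(\R^d)}
\newcommand{\TP}{T^{\geq 1}(\R^d)}
\newcommand{\word}[1]{\mathbf{#1}}
\newcommand{\emptyword}{\mathsf{e}}
\newcommand{\antipode}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the halfshuffle correspondence for path varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Preiß matches halfshuffle ideals in the tensor algebra with path varieties that are stable under stopping reduced paths.
Its proof goes through the uniqueness theorem for the iterated-integrals signature.
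We give a direct proof, for the same class of paths of finite $p$-variation with $p<2$, from the Stone--Weierstrass theorem and Young's inequality.
If a relation failed somewhere along a reduced path, one explicit Stieltjes integral would equal both $0$ and $1$.
The argument also shows that multiplying the generators of a halfshuffle ideal once, and from one side only, already gives enough equations for its variety.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The iterated-integrals signature translates calculus along a path into algebra on words.
Multiplying two signature components corresponds to the shuffle product \cite{Ree58}, and integrating one against the other corresponds to the halfshuffle.
In \cite{AFS19}, the polynomial relations among signature tensors of a fixed level were studied.
Then Preiß \cite{Pre23} introduced path varieties, the sets of paths whose signatures satisfy a given system of equations.
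The first main result there, \cite[Theorem~3.2]{Pre23}, says that halfshuffle ideals correspond to the path varieties which are stable under stopping reduced paths.
It leads to equations for the paths on a real algebraic set, and it is applied to piecewise linear paths in \cite{LP26}.

One direction of this correspondence is immediate.
The other says that equations imposed at the final time propagate back along the whole reduced path.
In \cite{Pre23}, this is shown by adjoining a signature component to the path as a new coordinate, computing the signature of the enlarged path with \cite[Theorem~8]{CP20}, and comparing that path with its projection to a hyperplane \cite[Lemma~3.1]{Pre23}.
The comparison rests on the uniqueness theorem of Boedihardjo, Geng, Lyons and Yang \cite{BGLY16}, which extends that of Hambly and Lyons \cite{HL10}: a reduced path is determined by its signature, up to translation and reparametrization.

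In \cite[Section~3]{GMS25}, Galuppi, Moreno and Santarsiero found a smaller system of equations for piecewise $C^1$ paths on a hypersurface, again by adjoining a coordinate and reducing to a hyperplane.
Recently, Schachermayer, Teichmann and Tissot-Daguette \cite{STT26} gave an elementary proof of the uniqueness theorem for bounded variation paths by means of winding numbers, and noted that its harder direction extends to rough paths.
This shortens the last link of the chain above and leaves the others in place.

In contrast to these approaches, we never compare two paths, and we need no enlarged path, hyperplane, tree or winding number.
The whole difficulty is dealt with in Lemma~\ref{lem:main}, by one integral of two scalar functions.

The tools have a history.
Testing a path against one-forms and approximating these by polynomial ones goes back to \cite{HL10} and \cite{LQ13}.
Doing so along the signature path is the key idea of \cite[Section~4]{BGLY16}.
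Closest to our argument is the sub-interval lemma of \cite[Section~4]{STT26}, where the Stone--Weierstrass theorem is used to pass from the signature path to two scalar functions.
What we add is the choice of the test integral.
The relation under study is itself one of the two functions, and we divide by it on an interval where it does not vanish.

\subsection{Outline}

In Section~\ref{sec:halfshuffle}, we prove the lemma and the correspondence, which is all that the main result requires.
Section~\ref{sec:consequences} recovers the versions for right subpaths and for arbitrary subpaths, and then gives the smaller system of equations.

\subsection{Basic definitions and facts}

A \emph{path} is a continuous map $X:[0,T]\to\R^d$ whose $p$-variation
\[
 \|X\|_p:=\sup_{0=t_0<\dots<t_n=T}\Big(\sum_{j}|X_{t_{j+1}}-X_{t_j}|^p\Big)^{1/p}
\]
is finite for some $p\in[1,2)$.
Its \emph{subpaths} are the restrictions $X|_{[s,t]}$, regarded as constant paths if $s=t$.
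They are \emph{left} subpaths if $s=0$ and \emph{right} subpaths if $t=T$.

Let $f,h:[0,T]\to\R$ be continuous and of finite $p$-variation, $p<2$.
By Young's theorem (\cite{You36}, \cite[Theorem~6.8]{FV10}), the Riemann--Stieltjes integral $t\mapsto\int_0^t f\dd h$ exists, is continuous and of finite $p$-variation, and satisfies
\begin{equation}\label{eq:young}
 \Big|\int_0^T f\dd h\Big|\leq C_p\,\big(|f(0)|+\|f\|_p\big)\,\|h\|_p .
\end{equation}

Let $\TA$ be the span of the words in the letters $\word1,\dots,\word d$, including the empty word $\emptyword$, and let $\TP$ be the span of the non-empty words.
For a path $X$ with coordinates $X^{[1]},\dots,X^{[d]}$, put
\[
 X^{\emptyword}_t:=1,\qquad X^{w\word i}_t:=\int_0^t X^w\dd X^{[i]},
\]
and extend linearly to functions $X^x$ for $x\in\TA$.
The signature at time $t$ is the linear functional $\langle\sigma(X)_t,x\rangle:=X^x_t$, and $\sigma(X):=\sigma(X)_T$.

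The shuffle product $\shuffle$ is the commutative and associative product on $\TA$ with unit $\emptyword$ and
$v\word i\shuffle w\word j=(v\shuffle w\word j)\word i+(v\word i\shuffle w)\word j$.
The right halfshuffle is given by
\[
 x\succ v\word i:=(x\shuffle v)\word i,
\]
extended bilinearly to $x\in\TA$ and a second factor in $\TP$.
Associativity of $\shuffle$ gives
\begin{equation}\label{eq:zinbiel}
 (x\shuffle u)\succ y=x\succ(u\succ y),
\end{equation}
because for $y=v\word i$ both sides equal $(x\shuffle u\shuffle v)\word i$.
For $x,u\in\TA$ and $y\in\TP$, we have the shuffle and halfshuffle identities
\begin{equation}\label{eq:identities}
 X^{x\shuffle u}=X^xX^u,\qquad X^{x\succ y}_t=\int_0^t X^x\dd X^y .
\end{equation}
The first is classical integration by parts (\cite{Ree58}, \cite[Theorem~2.15]{LCL07}).
The second follows from it, since $\dd X^{v\word i}=X^v\dd X^{[i]}$.

A \emph{$\succ$-ideal} is a subspace $I\subseteq\TP$ which contains $x\succ y$ and $y\succ x$ for all $x\in I$ and $y\in\TP$.
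For $W\subseteq\TA$ and a set $M$ of paths, we write as in \cite{Pre23}
\begin{align*}
 \mathcal V(W)&:=\{X\mid\langle\sigma(X),x\rangle=0\text{ for all }x\in W\},\\
 \mathcal I(M)&:=\{x\in\TA\mid\langle\sigma(X),x\rangle=0\text{ for all }X\in M\}.
\end{align*}
The sets $\mathcal V(W)$ are the \emph{path varieties}.
As $\mathcal I(\emptyset)$ is the whole algebra, we only consider non-empty $M$.

A path $Z$ is \emph{reduced} if $t\mapsto\sigma(Z)_t$ is constant or injective.
The statement of \cite[Theorem~3.2]{Pre23} refers to the reduced path $\check X$ of a path $X$, that is, the reduced path tree-like equivalent to $X$, see \cite{BGLY16}.
It has the signature of $X$, and this is all we use about it:
\emph{below, $\check X$ may be any reduced path with $\sigma(\check X)=\sigma(X)$.}
In particular, we use neither that $\check X$ is unique nor that paths with equal signatures are tree-like equivalent.

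\section{Halfshuffle varieties}\label{sec:halfshuffle}

\begin{lemma}\label{lem:main}
Let $Z$ be a reduced path and $x\in\TA$.
If $\sigma(Z)$ annihilates $x$ and $x\succ y$ for all $y\in\TP$, then $Z^x_t=0$ for all $t$.
\end{lemma}

\begin{proof}
Put $f:=Z^x$.
If $t\mapsto\sigma(Z)_t$ is constant, then $f\equiv f(T)=0$, so assume it is injective.
Then $\mathcal F:=\{Z^u\mid u\in\TA\}$ separates the points of $[0,T]$.
It contains the constants, and it is an algebra by \eqref{eq:identities}.
For $u\in\TA$ and $y\in\TP$, equations \eqref{eq:identities} and \eqref{eq:zinbiel} give
\[
 \int_0^T fZ^u\dd Z^y=\langle\sigma(Z),x\succ(u\succ y)\rangle=0.
\]
Adding a constant to $Z^y$ does not change the integral, so
\begin{equation}\label{eq:vanish}
 \int_0^T fk\dd h=0\qquad\text{for all }k,h\in\mathcal F.
\end{equation}

Suppose that $f\not\equiv0$.
Then $f$ has no zero on some interval $[a,b]$ with $a<b$.
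By the Stone--Weierstrass theorem, there is $g\in\mathcal F$ with
\[
 g\leq0\text{ on }[0,a],\qquad g\geq1\text{ on }[b,T];
\]
approximate to within $1$ a continuous function equal to $-1$ on $[0,a]$ and to $2$ on $[b,T]$.
For $\chi,\psi\in C^1(\R)$, consider the bilinear expression
\[
 J(\chi,\psi):=\int_0^T f\,\chi(f)\dd\psi(g).
\]
By \eqref{eq:vanish}, it vanishes when $\chi$ and $\psi$ are polynomials.
Let $K$ be a compact interval containing the ranges of $f$ and $g$.
Composing with a Lipschitz function multiplies the $p$-variation by at most the Lipschitz constant, so \eqref{eq:young} yields
$|J(\chi,\psi)|\leq C\,\|\chi\|_{C^1(K)}\|\psi\|_{C^1(K)}$, with $C$ independent of $\chi$ and $\psi$.
Polynomials are dense in $C^1(K)$, as one sees by approximating the derivative uniformly and integrating.
Hence $J(\chi,\psi)=0$ for all $\chi,\psi\in C^1(\R)$.

Now choose $\chi$ with $\chi(r)=1/r$ on the compact set $f([a,b])$, which does not contain $0$.
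Choose $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Then $\psi(g)$ is constant on $[0,a]$ and on $[b,T]$, while $f\chi(f)=1$ on $[a,b]$.
Therefore
\[
 J(\chi,\psi)=\int_a^b\dd\psi(g)=\psi(g(b))-\psi(g(a))=1,
\]
a contradiction.
\end{proof}

We say that a set $M$ of paths is \emph{stable under stopping} if, for each $X\in M$, all left subpaths of $\check X$ belong to $M$.

\begin{theorem}[{\cite[Theorem~3.2]{Pre23}}]\label{thm:main}
\leavevmode
\begin{enumerate}
 \item If a non-empty set $M$ of paths is stable under stopping, then $\mathcal I(M)$ is a $\succ$-ideal.
 \item If $I$ is a $\succ$-ideal, then $\mathcal V(I)$ is stable under stopping.
\end{enumerate}
In particular, a non-empty path variety $V$ is stable under stopping if and only if $\mathcal I(V)$ is a $\succ$-ideal.
\end{theorem}

\begin{proof}
(1) We argue as in \cite{Pre23}.
Let $x\in\mathcal I(M)$ and $X\in M$, and put $Z:=\check X$.
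All left subpaths of $Z$ lie in $M$, so $Z^x\equiv0$.
At time $0$, this says that $x\in\TP$.
For $y\in\TP$, we get from $\sigma(X)=\sigma(Z)$ and \eqref{eq:identities} that
\[
 \langle\sigma(X),x\succ y\rangle=\int Z^x\dd Z^y=0,\qquad
 \langle\sigma(X),y\succ x\rangle=\int Z^y\dd Z^x=0 .
\]
As $X\in M$ was arbitrary, both products lie in $\mathcal I(M)$.

(2) Let $X\in\mathcal V(I)$, $Z:=\check X$ and $x\in I$.
Since $x$ and all $x\succ y$ lie in $I$, they are annihilated by $\sigma(Z)=\sigma(X)$.
Lemma~\ref{lem:main} gives $\langle\sigma(Z|_{[0,t]}),x\rangle=Z^x_t=0$ for all $t$.
Thus every left subpath of $Z$ lies in $\mathcal V(I)$.

The last statement follows because $V=\mathcal V(\mathcal I(V))$.
\end{proof}

\begin{remark}
That $Z$ is reduced enters the lemma only through the existence of $g$, and this hypothesis cannot be dropped.
If $Z$ runs along the first axis and back, then $\sigma(Z)$ annihilates all of $\TP$, but $Z^{\word1}\not\equiv0$.
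\end{remark}

\section{Subpaths and equations}\label{sec:consequences}

The left halfshuffle on $\TP$ is given by $\word iv\prec y:=\word i(v\shuffle y)$, and $\prec$-ideals are defined like $\succ$-ideals.
Time reversal gives \cite[Corollaries~3.4 and~3.5]{Pre23}, by the same route as there.

\begin{corollary}
Theorem~\ref{thm:main} remains true with right subpaths and $\prec$-ideals.
It also remains true with arbitrary subpaths and subspaces that are both $\succ$-ideals and $\prec$-ideals.
\end{corollary}

\begin{proof}
Let $\antipode(\word i_1\cdots\word i_n):=(-1)^n\word i_n\cdots\word i_1$, and let $\overleftarrow X$ be $X$ run backwards.
We have $\antipode(x\succ y)=\antipode y\prec\antipode x$, so the involution $\antipode$ exchanges the two kinds of ideals.
We also have $\langle\sigma(\overleftarrow X),x\rangle=\langle\sigma(X),\antipode x\rangle$, so $\mathcal I(\overleftarrow M)=\antipode\mathcal I(M)$ and $\mathcal V(\antipode I)=\overleftarrow{\mathcal V(I)}$.

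By Chen's identity \cite{Che54}, $\sigma(Z)_s=\sigma(Z)_t$ holds for $s<t$ exactly when $Z|_{[s,t]}$ has the signature of a constant path.
Hence the subpaths and the reversal of a reduced path are reduced.
Reversal exchanges left and right subpaths, so the first claim is Theorem~\ref{thm:main} for $\overleftarrow M$ and $\antipode I$.

For the second claim, part (1) combines the left and right versions.
For part (2), a subpath of $\check X$ is a left subpath of a right subpath of $\check X$.
That right subpath is reduced and lies in $\mathcal V(I)$ by the first claim, so Theorem~\ref{thm:main} applies to it.
\end{proof}

The lemma only uses products with $x$ on the left, so we do not need the whole ideal to cut out its variety.
Write $\mathscr I_\succ(S)$ for the $\succ$-ideal generated by $S$.

\begin{corollary}\label{cor:equations}
For $S\subseteq\TP$ and a path $X$, the following are equivalent:
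\begin{enumerate}
 \item $\check X^x\equiv0$ for all $x\in S$;
 \item $X\in\mathcal V(\mathscr I_\succ(S))$;
 \item $\sigma(X)$ annihilates $x$ and $(x\shuffle v)\word i$ for all $x\in S$, all words $v$ and all letters $\word i$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:identities}, the $x\in\TP$ with $\check X^x\equiv0$ form a $\succ$-ideal, so (1) implies (2).
Since $(x\shuffle v)\word i=x\succ v\word i$, (2) implies (3), and (3) implies (1) by Lemma~\ref{lem:main}.
\end{proof}

Finally, we obtain \cite[Corollary~3.6]{Pre23} with these equations.
For piecewise $C^1$ paths, a different reduced system is given in \cite[Section~3]{GMS25}.
Let $\varphi$ be the algebra homomorphism from $\R[z_1,\dots,z_d]$ to $(\TA,\shuffle)$ with $\varphi(z_i)=\word i$.

\begin{corollary}
Let $q_1,\dots,q_m$ be polynomials vanishing at $0$, and let $S:=\{\varphi(q_1),\dots,\varphi(q_m)\}$.
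Then $\check X-\check X_0$ stays in the common zero set of the $q_j$ if and only if $X$ satisfies the conditions of Corollary~\ref{cor:equations}.
\end{corollary}

\begin{proof}
By the shuffle identity, $\check X^{\varphi(q_j)}_t=q_j(\check X_t-\check X_0)$.
\end{proof}

The case of the single polynomial $z_1$ gives the equations for paths in a hyperplane, from which the proof in \cite{Pre23} starts.

\end{document}
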